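# Parametricity for primitive nested types from one lemma about spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johann, Ghiorzi and Jeffries constructed a relationally parametric model for a calculus with primitive nested data types. We give a short, self-contained proof of their theorem, for the same model. The main step is that the interpretation of types commutes with taking the image of a span. This is proved by structural induction, and the Identity Extension Lemma and the Graph Lemma are both instances of it. It also shows that the parametricity condition in the original definition of the model is automatic, and that the original restriction on the bodies of fixpoint types is unnecessary.

## 1. Introduction

### Previous results

A nested type, such as $\mathit{Bush}\,\alpha=1+\alpha\times\mathit{Bush}(\mathit{Bush}\,\alpha)$, is a fixpoint of an operator on functors. Johann and Polonsky [JP] interpreted such types by finitary functors. Johann, Ghiorzi and Jeffries [JGJ] added a term calculus and constructed a model that is parametric in the sense of Reynolds [R].

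The full proof is in Johann and Ghiorzi [JG, §§3–6]. It establishes the existence and cocontinuity of the interpretation (Lemma 3.14), the Identity Extension Lemma (Theorem 4.4), the Graph Lemma (Lemma 4.5), and the Abstraction Theorem for open and closed terms (Theorems 6.2–6.4).

I know of no other proof. Atkey [At] treats higher-kinded data types through impredicative encodings. Van der Rest and Bach Poulsen [RB] interpret a related calculus by ends, but argue only informally that the required initial algebras exist. The later work [CJ] concerns GADTs, which we do not treat.

The hard step in [JG] is identity extension for fixpoints. Used as an induction hypothesis, identity extension describes an approximant of the fixpoint only at equality relations. That is too little to put the approximant back into an equality environment. So, inside the induction on types, [JG] prove two simultaneous statements by induction on approximants. Inside that is an induction on subformulas, and inside that an induction on the approximants of inner fixpoints. The last of these requires that fixpoints have no free functorial variables.

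### What is new

We use a different induction hypothesis. For every span $s$ of set environments,

$$⟦F⟧(\operatorname{Im}s)=\operatorname{Im}(⟦F⟧s).$$

This describes each approximant at all relations, with four consequences.

1. The nested inductions become a one-line calculation, and the Graph Lemma needs no separate proof.
2. Every natural transformation is automatically parametric. The set interpretation can therefore be defined without relations, whereas [JG] define the two interpretations by mutual recursion.
3. Terms need only an ordinary logical-relations induction. There is no parametricity side condition to check, and naturality in the environment follows once for all terms.
4. Fixpoints may have free functorial variables of any arity. Their exclusion is described in [JG, §2.1] as critical to proving identity extension.

Lifting a functor to relations by taking images is due to Barr [B]. Its compatibility with composition of functors and with natural transformations is familiar in coalgebra; see [KV] for a survey of this lifting. Deriving naturality from graph relations is classical [W, PA]. Lemma 1 follows the approach of [JP], but is proved here. The contribution is the span invariant for this calculus and the proof that it yields.

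### Background

A functor is *finitary* if it preserves directed colimits; [JG] say "ω-cocontinuous". We use only the following standard facts.

- **(S1)** Colimits commute with colimits, and in $\mathsf{Set}$ directed colimits commute with finite products. A functor of several variables is finitary exactly when it is so in each variable, since the diagonal of a directed poset $I$ is cofinal in $I\times I$.
- **(S2)** (Adámek [Ad].) Let $T$ be a finitary endofunctor of a category with an initial object and directed colimits. Then $\mu T=\operatorname{colim}_nT^n0$ is an initial $T$-algebra. Its structure map $\mathit{in}$ is the inverse of the canonical map $\operatorname{colim}_nT^{n+1}0\to T(\mu T)$. We write $\mathit{fold}\,\delta$ for the unique algebra morphism to an algebra $\delta$.
- **(S3)** Surjections split, so every functor $\mathsf{Set}^k\to\mathsf{Set}$ sends tuples of surjections to surjections.

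## 2. The calculus, the model and the theorem

### Syntax

Each type variable has an arity and is either *functorial* or *non-functorial*. The letters $\alpha,\beta,\gamma$ denote functorial variables of arity $0$, and bars denote lists. *Heads* and *types* are given by

$$C::=0\mid 1\mid +\mid\times\mid\phi\mid\mu\phi.\lambda\bar\alpha.H,\qquad\quad F,G,H,K::=C(\bar F)\mid\mathsf{Nat}^{\bar\alpha}F\,G.$$

A head takes as many arguments as its arity. The heads $0,1$ have arity $0$, and $+,\times$ have arity $2$. In a $\mu$-head, $\phi$ is functorial, and both $\phi$ and the head have arity $|\bar\alpha|$. The operators $\mu,\lambda,\mathsf{Nat}$ bind the indicated variables, which we rename as needed.

We impose one restriction: **a $\mathsf{Nat}$-type has no free functorial variables.** In [JG] the same is required of $\mu$-heads. Thus we allow, for example, $\mu\phi.\lambda\alpha.\,1+\alpha\times\mu\beta.(1+\phi(\beta))$, which they exclude.

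Write $F\to G$ for $\mathsf{Nat}^{\emptyset}F\,G$. For functorial $\phi$, the substitution $H[\phi:=\lambda\bar\beta.F]$ replaces each $\phi(\bar G)$, innermost first, by $F[\bar\beta:=\bar G]$.

Typing judgments $\Delta\vdash t:F$ have the usual rules for variables, $0$, $1$, $+$ and $\times$, together with

$$\frac{\Delta,x:F\vdash t:G\qquad\bar\alpha\text{ not free in }\Delta}{\Delta\vdash L_{\bar\alpha}x.t:\mathsf{Nat}^{\bar\alpha}F\,G}\qquad\frac{\Delta\vdash t:\mathsf{Nat}^{\bar\alpha}F\,G\qquad\Delta\vdash u:F[\bar\alpha:=\bar K]}{\Delta\vdash t_{\bar K}u:G[\bar\alpha:=\bar K]}.$$

There are also three families of constants, where $M=\mu\phi.\lambda\bar\alpha.H$:

$$\begin{aligned}
\mathsf{map}&:\ \Big(\prod_j\mathsf{Nat}^{\bar\beta_j,\bar\gamma}F_j\,G_j\Big)\to\mathsf{Nat}^{\bar\gamma}\ H[\phi_j:=\lambda\bar\beta_j.F_j]_j\ \ H[\phi_j:=\lambda\bar\beta_j.G_j]_j,\\
\mathsf{in}&:\ \mathsf{Nat}^{\bar\alpha}\ H[\phi:=\lambda\bar\alpha.M(\bar\alpha)]\ \ M(\bar\alpha),\\
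\mathsf{fold}&:\ \big(\mathsf{Nat}^{\bar\alpha}\ H[\phi:=\lambda\bar\alpha.F]\ \ F\big)\to\mathsf{Nat}^{\bar\alpha}\ M(\bar\alpha)\ F.
\end{aligned}$$

All displayed types must satisfy the restriction. The judgments of [JG] also list the type variables in scope. Erasing these lists turns each of their derivations into one of ours.

### Semantic categories

An object $R$ of $\mathsf{Rel}$ consists of two sets $R^1,R^2$, its *faces*, and a subset $R^0\subseteq R^1\times R^2$. A morphism is a pair of functions $(f^1,f^2)$ that sends related pairs to related pairs.

For $\mathsf D\in\{\mathsf{Set},\mathsf{Rel}\}$ we define categories $\mathcal C_k(\mathsf D)$ and $\mathsf{Env}(\mathsf D)$, omitting $\mathsf D$ when both cases are meant.

- $\mathcal C_k(\mathsf{Set})$ consists of finitary functors $\mathsf{Set}^k\to\mathsf{Set}$ and natural transformations.
- $\mathcal C_k(\mathsf{Rel})$ consists of *relation transformers*. These are finitary functors $P:\mathsf{Rel}^k\to\mathsf{Rel}$ with faces $P^1,P^2\in\mathcal C_k(\mathsf{Set})$ such that $(P\bar R)^i=P^i(\bar R^i)$, on objects and on morphisms. A morphism $P\to Q$ is a pair of natural transformations $\delta^i:P^i\to Q^i$ whose components form a morphism $P\bar R\to Q\bar R$ for every $\bar R$.
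- An object $\rho$ of $\mathsf{Env}$ assigns an object of $\mathcal C_k$ to each variable of arity $k$. Morphisms are given variable by variable, and must be identities at non-functorial variables. A relation environment $\rho$ has set environments $\rho^1,\rho^2$ as its faces.

We identify $\mathcal C_0$ with $\mathsf D$. A construction *commutes with faces* if the $i$-th face of its $\mathsf{Rel}$ version equals its $\mathsf{Set}$ version applied to the $i$-th faces of the inputs, for $i=1,2$.

Fix finite sums, finite products and directed colimits in $\mathsf{Set}$. In $\mathsf{Rel}$ they are formed on each face. Two tuples are related when their components are. Two elements of a sum or colimit are related when they are the image of a related pair under one injection. Initial objects and directed colimits in $\mathcal C_k$ are pointwise. All these constructions commute with faces. Directed colimits in $\mathsf{Env}$ are formed variable by variable.

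By (S1), the functors $+$ and $\times$ and the evaluation functor $\mathcal C_k\times\mathsf D^k\to\mathsf D$ are finitary. For $\times$ in $\mathsf{Rel}$, use also that any two related pairs come from a common stage.

For $P,Q\in\mathcal C_k(\mathsf D)$, define an object $\hom(P,Q)$ of $\mathsf D$ as follows.

- In $\mathsf{Set}$ it is the set of all natural transformations $P\to Q$. It is small because $P$ is finitary, so a transformation is determined by its components at finite ordinals.
- In $\mathsf{Rel}$ it has faces $\hom(P^i,Q^i)$, and **its related pairs are the morphisms $P\to Q$.**

### Interpretation of types

An *expression* is a head, a type (of arity $0$), or an abstraction $\lambda\bar\alpha.F$ (of arity $|\bar\alpha|$). We count $\lambda\bar\alpha.F$ and $\lambda\bar\alpha.G$ as subexpressions of $\mathsf{Nat}^{\bar\alpha}F\,G$. An expression $E$ of arity $k$ denotes a functor $⟦E⟧:\mathsf{Env}\to\mathcal C_k$, given by the same clauses for both choices of $\mathsf D$:

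$$\begin{aligned}
⟦c⟧\rho&=c\qquad(c\in\{0,1,+,\times\}),\\
⟦\phi⟧\rho&=\rho\phi,\\
⟦C(\bar F)⟧\rho&=(⟦C⟧\rho)(⟦\bar F⟧\rho),\\
⟦\lambda\bar\alpha.F⟧\rho&=\big(\bar A\mapsto⟦F⟧(\rho[\bar\alpha:=\bar A])\big),\\
⟦\mu\phi.E⟧\rho&=\mu T_\rho,\quad\text{where }T_\rho P=⟦E⟧(\rho[\phi:=P]),\\
⟦\mathsf{Nat}^{\bar\alpha}F\,G⟧\rho&=\hom(⟦\lambda\bar\alpha.F⟧\rho,\ ⟦\lambda\bar\alpha.G⟧\rho).
\end{aligned}$$

The first four clauses also give the action on morphisms. A $\mu$-head acts by the map induced on the colimit in (S2), and a $\mathsf{Nat}$-type acts by identities. A context $\Delta$ denotes the product of its types.

### Images of spans

A *span* in a category is a diagram $X=(X^1\leftarrow X^0\to X^2)$, with *apex* $X^0$ and *feet* $X^1,X^2$. Functors act on spans componentwise. We regard a relation as a span through its two projections. Define images at three levels.

- For a span $X$ of sets, $\operatorname{Im}X$ is the relation given by the image of $X^0\to X^1\times X^2$.
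- For a span $p$ in $\mathcal C_k(\mathsf{Set})$ and spans of sets $\bar X$, evaluation gives a span $p(\bar X)=(p^1\bar X^1\leftarrow p^0\bar X^0\to p^2\bar X^2)$. Put $(\operatorname{Im}p)(\bar R)=\operatorname{Im}(p(\bar R))$. Lemma 2 shows that this is a relation transformer.
- For a span $s$ in $\mathsf{Env}(\mathsf{Set})$, put $(\operatorname{Im}s)\phi=\operatorname{Im}(s\phi)$.

For a morphism $f:x\to y$ of sets, functors or set environments, put

$$\langle f\rangle=\operatorname{Im}\big(x\xleftarrow{\ \mathrm{id}\ }x\xrightarrow{\ f\ }y\big),\qquad\mathsf{Eq}_x=\langle\mathrm{id}_x\rangle.$$

For a natural transformation $f:P\to Q$, the relation $\langle f\rangle\bar R$ is thus the image of $P\bar R^0\to P\bar R^1\times Q\bar R^2$. So these are exactly the graphs and equalities of [JG, §4].

### The theorem

**Theorem.**

**(a) Existence.** Every type denotes finitary functors $\mathsf{Env}(\mathsf{Set})\to\mathsf{Set}$ and $\mathsf{Env}(\mathsf{Rel})\to\mathsf{Rel}$. They commute with faces, on objects and on morphisms.

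**(b) Identity extension and graphs.** For every type $F$, set environment $\rho$ and morphism $f$ of set environments,
$$⟦F⟧\mathsf{Eq}_\rho=\mathsf{Eq}_{⟦F⟧\rho},\qquad⟦F⟧\langle f\rangle=\langle⟦F⟧f\rangle.$$

**(c) Abstraction.** Every term $\Delta\vdash t:F$ denotes, by the clauses in §5, a natural transformation $⟦t⟧:⟦\Delta⟧\to⟦F⟧$ between the set interpretations. For every relation environment $\rho$, the pair $(⟦t⟧\rho^1,⟦t⟧\rho^2)$ is a morphism $⟦\Delta⟧\rho\to⟦F⟧\rho$, naturally in $\rho$. In particular, a closed term of closed type is related to itself.

**(d) Agreement.** On the calculus of [JG], these interpretations are those of [JG].

In (a) and (c), variables range over all relation transformers, including those that are not images of spans or do not preserve equality.

## 3. Existence of the interpretation

**Lemma 1.**

1. Each $⟦E⟧$ is a well-defined finitary functor that commutes with faces. On objects and morphisms it depends only on the free variables of $E$.
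2. $⟦H[\phi:=\lambda\bar\beta.F]⟧\rho=⟦H⟧(\rho[\phi:=⟦\lambda\bar\beta.F⟧\rho])$ as functors of $\rho$, and likewise for simultaneous substitutions.
3. The operations $\mathit{in}$ and $\mathit{fold}$ for $T_\rho$ commute with faces.

*Proof.* (1) Induct on $E$. Every clause is built from operations that commute with faces, and consults $\rho$ only at free variables. It remains to see that each clause gives a finitary functor.

Constants and variables give constant functors and projections. Application is a composite with evaluation.

For an abstraction, $(\rho,\bar A)\mapsto⟦F⟧(\rho[\bar\alpha:=\bar A])$ is a composite of finitary functors. Fixing $\rho$ gives an object of $\mathcal C_k$. This object is finitary in $\rho$ because directed colimits in $\mathcal C_k$ are pointwise.

For $\mu\phi.E$, the functor $(\rho,P)\mapsto T_\rho P$ is likewise finitary. Hence so are the approximants
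$$M_0\rho=0,\qquad M_{n+1}\rho=⟦E⟧(\rho[\phi:=M_n\rho]).\tag{$*$}$$
Their connecting maps are natural in $\rho$, and their colimit $\rho\mapsto\mu T_\rho$ is finitary by (S1).

A $\mathsf{Nat}$-type has no free functorial variables, so it has the same value at both ends of any environment morphism. Acting by identities therefore defines a functor. It is finitary because directed posets are connected.

(2) Induct on the expression substituted into, using (1) under binders. The clauses are compositional, so the only case to check is an occurrence $\phi(\bar G)$. For variables of arity $0$ this is the variable clause. For general $\phi$ we need $⟦F[\bar\beta:=\bar G]⟧\rho=(⟦\lambda\bar\beta.F⟧\rho)(⟦\bar G⟧\rho)$, which is the statement for arity $0$.

(3) Taking the $i$-th face sends the chain and colimit cocone for $T_\rho$ to those for $T_{\rho^i}$, and hence sends $\mathit{in}$ to $\mathit{in}$. It therefore sends $\mathit{fold}\,\delta$ to an algebra morphism from the initial algebra to $\delta^i$, which must be $\mathit{fold}\,\delta^i$. ∎

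This proves (a).

## 4. The span lemma

**Lemma 2.**

1. On spans of sets, $\operatorname{Im}$ is a functor that preserves finite sums, finite products and directed colimits. For a relation $R$, we have $\operatorname{Im}R=R$.
2. $(\operatorname{Im}p)(\operatorname{Im}\bar X)=\operatorname{Im}(p(\bar X))$.
3. The assignment $p\mapsto\operatorname{Im}p$ is a functor from spans in $\mathcal C_k(\mathsf{Set})$ to $\mathcal C_k(\mathsf{Rel})$. It preserves the initial object and directed colimits.

*Proof.* (1) Say that an element of the apex *witnesses* the pair to which it is sent. Morphisms of spans send witnesses to witnesses. A witness in a product is a tuple of witnesses, and a witness in a sum or colimit comes from one summand or stage. This matches the description of these constructions in $\mathsf{Rel}$.

(2) Each canonical map of spans $X_j\to\operatorname{Im}X_j$ is the identity on the feet and surjective on the apex. By (S3), the same is true of $p(\bar X)\to p(\operatorname{Im}\bar X)$. So these two spans have the same image.

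(3) By construction, $\operatorname{Im}p$ is a functor with faces $p^1,p^2$. To see that it is finitary, take a directed diagram $(\bar R_j)_j$ in $\mathsf{Rel}^k$, and let $\bar X$ be its colimit computed in spans. By (1), its colimit in $\mathsf{Rel}^k$ is $\operatorname{Im}\bar X$. Using (2), the finitarity of $p^0,p^1,p^2$, and (1), we get
$$(\operatorname{Im}p)(\operatorname{Im}\bar X)=\operatorname{Im}(p(\bar X))\cong\operatorname{Im}\big(\operatorname{colim}_jp(\bar R_j)\big)=\operatorname{colim}_j(\operatorname{Im}p)(\bar R_j),$$
where the isomorphism is the canonical one. The remaining claims follow pointwise from (1). ∎

**Lemma 3 (Span Lemma).** *For every expression $E$ and every span $s$ in $\mathsf{Env}(\mathsf{Set})$,*
$$⟦E⟧(\operatorname{Im}s)=\operatorname{Im}(⟦E⟧s).$$

*Proof.* By Lemma 1 the two sides have the same faces. Faces determine the action on morphisms, so we need only compare related pairs. We induct on $E$, for all $s$ at once.

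*Variables and constants.* For variables this is the definition of $\operatorname{Im}s$. For $0,1,+,\times$ it is Lemma 2(1).

*Application.* By induction and Lemma 2(2),
$$⟦C(\bar F)⟧(\operatorname{Im}s)=\big(\operatorname{Im}(⟦C⟧s)\big)\big(\operatorname{Im}(⟦\bar F⟧s)\big)=\operatorname{Im}(⟦C(\bar F)⟧s).$$

*Abstraction.* Let $\bar R$ be any relations. Since the variables $\bar\alpha$ are functorial, $s[\bar\alpha:=\bar R]$ is again a span of environments. Its image is $(\operatorname{Im}s)[\bar\alpha:=\bar R]$. So, by induction,
$$\big(⟦\lambda\bar\alpha.F⟧(\operatorname{Im}s)\big)(\bar R)=\operatorname{Im}\big(⟦F⟧(s[\bar\alpha:=\bar R])\big)=\operatorname{Im}\big((⟦\lambda\bar\alpha.F⟧s)(\bar R)\big).$$

*Fixpoint $\mu\phi.E$.* The approximants $(*)$ satisfy $M_n(\operatorname{Im}s)=\operatorname{Im}(M_ns)$. For $n=0$ both sides are empty. If the equation holds for $n$, then the hypothesis for $E$ gives
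$$M_{n+1}(\operatorname{Im}s)=⟦E⟧\big(\operatorname{Im}(s[\phi:=M_ns])\big)=\operatorname{Im}\big(⟦E⟧(s[\phi:=M_ns])\big)=\operatorname{Im}(M_{n+1}s).$$
The connecting maps of the two chains agree because their faces do. Now take colimits, using Lemma 2(3).

*The type $\mathsf{Nat}^{\bar\alpha}F\,G$.* It has no free functorial variables. Hence $⟦\lambda\bar\alpha.F⟧s$ and $⟦\lambda\bar\alpha.G⟧s$ are identity spans, say on $P$ and $Q$. By induction, the claim becomes
$$\hom(\mathsf{Eq}_P,\mathsf{Eq}_Q)=\mathsf{Eq}_{\hom(P,Q)}.$$
Every natural transformation $\eta:P\to Q$ is a morphism between the identity spans. Applying the functor $\operatorname{Im}$ gives a morphism $(\eta,\eta):\mathsf{Eq}_P\to\mathsf{Eq}_Q$.

Conversely, let $(\eta,\eta'):\mathsf{Eq}_P\to\mathsf{Eq}_Q$ be a morphism. By Lemma 2(2), its component at the equality relations on $\bar A$ is a morphism $\mathsf{Eq}_{P\bar A}\to\mathsf{Eq}_{Q\bar A}$. Thus $\eta_{\bar A}=\eta'_{\bar A}$ for all $\bar A$. ∎

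Part (b) is Lemma 3 for the spans with legs $(\mathrm{id},\mathrm{id})$ and $(\mathrm{id},f)$.

## 5. Terms

By induction on the derivation of $\Delta\vdash t:F$, we define a function $⟦t⟧\rho:⟦\Delta⟧\rho\to⟦F⟧\rho$ for each set environment $\rho$, and prove:

> **(R)** For every relation environment $\rho$, the pair $(⟦t⟧\rho^1,⟦t⟧\rho^2)$ sends pairs related by $⟦\Delta⟧\rho$ to pairs related by $⟦F⟧\rho$.

**Naturality follows from (R).** Let $f:\rho\to\rho'$ be a morphism of set environments and let $d\in⟦\Delta⟧\rho$. By (b), the pair $(d,⟦\Delta⟧f\,d)$ is related by $⟦\Delta⟧\langle f\rangle$. So (R) and (b) give
$$⟦F⟧f\,(⟦t⟧\rho\,d)=⟦t⟧\rho'\,(⟦\Delta⟧f\,d).$$
We may therefore use naturality of subterms during the induction.

**Variables, $0$, $1$, sums and products.** These have their usual set-theoretic meaning. Property (R) is immediate: tuples are related componentwise, and related elements of a sum lie in the same summand and are related there.

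**Abstraction.** Put
$$(⟦L_{\bar\alpha}x.t⟧\rho\,d)_{\bar A}(a)=⟦t⟧(\rho[\bar\alpha:=\bar A])(d,a).$$
This is natural in $\bar A$, because $⟦t⟧$ is natural and $⟦\Delta⟧$ does not depend on $\bar\alpha$. So it lies in the required set. Property (R) for $L_{\bar\alpha}x.t$ at $\rho$ is exactly (R) for $t$ at all the environments $\rho[\bar\alpha:=\bar R]$.

**Application.** Put
$$⟦t_{\bar K}u⟧\rho\,d=(⟦t⟧\rho\,d)_{⟦\bar K⟧\rho}(⟦u⟧\rho\,d).$$
This has the right type by Lemma 1(2). For a relation environment $\rho$ and related inputs, the two values of $t$ form a morphism of relation transformers. Its component at $⟦\bar K⟧\rho$ sends the two values of $u$, which are related, to related results.

**The constant $\mathsf{map}$.** Work in either $\mathsf D$. Let $P_j=⟦\lambda\bar\beta_j\bar\gamma.F_j⟧\rho$ and $Q_j=⟦\lambda\bar\beta_j\bar\gamma.G_j⟧\rho$. Morphisms $\eta_j:P_j\to Q_j$ give environment morphisms
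$$m_{\bar A}:\ \rho[\bar\gamma:=\bar A][\phi_j:=P_j(-,\bar A)]_j\longrightarrow\rho[\bar\gamma:=\bar A][\phi_j:=Q_j(-,\bar A)]_j,$$
equal to $(\eta_j)_{-,\bar A}$ at $\phi_j$ and to the identity elsewhere. These are natural in $\bar A$ because the $\eta_j$ are. Hence $(⟦H⟧m_{\bar A})_{\bar A}$ is natural, and it has the required source and target by Lemma 1(2).

Interpret $\mathsf{map}$ by the $\mathsf{Set}$ version of $\bar\eta\mapsto(⟦H⟧m_{\bar A})_{\bar A}$. Two related arguments form a tuple of morphisms of relation transformers. The $\mathsf{Rel}$ version turns this tuple into a morphism whose faces, by Lemma 1(1), are the two results. So the results are related.

**The constants $\mathsf{in}$ and $\mathsf{fold}$.** By Lemma 1(1) and (2), their types denote
$$\hom(T_\rho(\mu T_\rho),\mu T_\rho)\qquad\text{and}\qquad\hom\big(\hom(T_\rho P,P),\ \hom(\mu T_\rho,P)\big),$$
where $P=⟦\lambda\bar\alpha.F⟧\rho$. Interpret them by $\mathit{in}$ and $\delta\mapsto\mathit{fold}\,\delta$.

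For a relation environment, Lemma 1(3) says that the two maps $\mathit{in}$ are the faces of a morphism, so they are related. A related pair $(\delta^1,\delta^2)$ is an algebra $\delta:T_\rho P\to P$ in $\mathcal C_k(\mathsf{Rel})$. The morphism $\mathit{fold}\,\delta$ has faces $\mathit{fold}\,\delta^1$ and $\mathit{fold}\,\delta^2$, so these are related too.

This completes the induction. The morphisms $(⟦t⟧\rho^1,⟦t⟧\rho^2)$ are natural in the relation environment $\rho$ because both faces are natural. This proves (c).

## 6. Agreement with the original model

The clauses for types in [JG, §3] differ from ours in one place. Their set interpretation of $\mathsf{Nat}^{\bar\alpha}F\,G$ keeps only those natural transformations $\eta$ for which $(\eta,\eta)$ is a morphism
$$⟦\lambda\bar\alpha.F⟧\mathsf{Eq}_\rho\longrightarrow⟦\lambda\bar\alpha.G⟧\mathsf{Eq}_\rho.$$
In our model this says that $\eta$ is related to itself by $⟦\mathsf{Nat}^{\bar\alpha}F\,G⟧\mathsf{Eq}_\rho$. By (b), that holds for every $\eta$. So, by induction on types, their set and relational interpretations equal ours.

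The clauses in §5 are their set clauses for terms [JG, Figure 2]. They obtain the relational interpretation of a term by reading the same clauses in $\mathsf{Rel}$. Every operation in those clauses commutes with faces. This holds by construction for sums, products, currying and evaluation, and by Lemma 1 for $⟦H⟧$, $\mathit{in}$ and $\mathit{fold}$. Hence their relational interpretation of $t$ at $\rho$ is the morphism $(⟦t⟧\rho^1,⟦t⟧\rho^2)$ of (c). This proves (d) and completes the proof of the Theorem. ∎

## References

[Ad] J. Adámek. Free algebras and automata realizations in the language of categories. *Comment. Math. Univ. Carolinae* 15 (1974), 589–602.

[At] R. Atkey. Relational parametricity for higher kinds. *CSL 2012*, 46–61.

[B] M. Barr. Relational algebras. *Reports of the Midwest Category Seminar IV*, Lecture Notes in Mathematics 137 (1970), 39–55.

[CJ] P. Cagne and P. Johann. Early announcement: Parametricity for GADTs. arXiv:2411.00589 (2024).

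[JG] P. Johann and E. Ghiorzi. Parametricity for primitive nested types and GADTs. *Logical Methods in Computer Science* 17(4) (2021), 23:1–23:50. arXiv:2101.04819.

[JGJ] P. Johann, E. Ghiorzi and D. Jeffries. Parametricity for primitive nested types. *FoSSaCS 2021*.

[JP] P. Johann and A. Polonsky. Higher-kinded data types: Syntax and semantics. *LICS 2019*.

[KV] A. Kurz and J. Velebil. Relation lifting, a survey. *Journal of Logical and Algebraic Methods in Programming* 85 (2016), 475–499.

[PA] G. Plotkin and M. Abadi. A logic for parametric polymorphism. *TLCA 1993*, 361–375.

[R] J. C. Reynolds. Types, abstraction and parametric polymorphism. *Information Processing 83*, 513–523.

[RB] C. van der Rest and C. Bach Poulsen. Types and semantics for extensible data types (extended version). arXiv:2309.14985 (2023).

[W] P. Wadler. Theorems for free! *FPCA 1989*, 347–359.
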